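\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\begin{document}

\title{A short proof of strongly anisotropic type I blow up}
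\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the heat equation $\pa_tu=\Delta u+|u|^{p-1}u$ on $\R^4$ with $p>5$. Merle, Rapha\"el and Szeftel proved that a non degenerate three dimensional self similar profile $\Phi$ generates a finite codimensional family of finite energy solutions which blow up with the anisotropic profile
$$\frac1{(1+bz^2)^{\frac1{p-1}}}\Phi\left(\frac r{\sqrt{1+bz^2}}\right),\qquad b\sim\frac c{|\log(T-t)|}.$$
We give a short proof of this theorem, with no modulation, bootstrap or topological argument. After a formal expansion, one $L^2$ identity and two explicit barriers invert the linearized flow, and the solutions are obtained by contraction. The proof also gives the regularity of the manifold of initial data and the rate $O(b)$ for the uniform convergence to the profile.
\end{abstract}

\maketitle

\section{Introduction}

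\subsection{Type I blow up}

We study the equation
\begin{equation}\label{nlh}
\pa_tu=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,\qquad u_{|t=0}=u_0,
\end{equation}
whose energy is $\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}$. Let $\alpha=\frac1{p-1}$. Blow up at time $T$ is of type I if $(T-t)^\alpha\|u(t)\|_{L^\infty}$ stays bounded, and of type II otherwise. Two kinds of type I profiles are relevant here.

\medskip\noindent{\em The constant profile}. The behaviour of solutions near the ODE solution $\alpha^\alpha(T-t)^{-\alpha}$ was analysed in \cite{GK,FK,HV}. Solutions which leave it at the distance $\sqrt{(T-t)|\log(T-t)|}$ from the singularity were constructed in \cite{BK,MZ}. Another proof for $p=2$, based on singular weights, is given in \cite{HNW}.

\medskip\noindent{\em Decaying profiles}. In dimension three and for $p>5$, there are smooth solutions of
\begin{equation}\label{profile}
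\Phi''+\frac2r\Phi'-\frac r2\Phi'-\alpha\Phi+\Phi^p=0,\qquad\Phi'(0)=0,
\end{equation}
which satisfy, with $\la r\ra=\sqrt{1+r^2}$,
\begin{equation}\label{decay}
\Phi(r)\gtrsim\la r\ra^{-2\alpha},\qquad|\pa_r^k\Phi(r)|\lesssim_k\la r\ra^{-2\alpha-k}\quad\text{for }k\ge0,
\end{equation}
see \cite{Troy,BQ,CRS}. Their finite codimensional stability in $\R^3$ is studied in \cite{CRS}. It is governed by the operator
$$\cL_r=-\pa_r^2-\frac2r\pa_r+\frac r2\pa_r+\alpha-p\Phi^{p-1},$$
which is self adjoint in $L^2(r^2e^{-r^2/4}dr)$ and always has the eigenvalue $-1$.

\subsection{The cylindrical problem}

From now on $p>5$ and \eqref{nlh} is set on $\R^4=\R^3\times\R$. We write a point as $(y,z)$ and let $r=|y|$. A function is called {\em symmetric} if it depends only on $r$ and $|z|$, and $\cC$ is the Banach space of bounded continuous symmetric functions.

The profile $\Phi(r)$ gives a blow up solution on $\R^4$ which does not depend on $z$. Merle, Rapha\"el and Szeftel \cite{MRS} showed that it can be reconnected to zero through the profiles
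$$\Phi_b(r,z)=\frac1{(1+bz^2)^\alpha}\Phi\left(\frac r{\sqrt{1+bz^2}}\right),$$
and that this regime is reached from finite energy data. To our knowledge, theirs is the only proof of this result. Anisotropic singularities of type II are constructed in \cite{CMR,DMWZ}.

\subsection{Statement of the result}

The non degeneracy condition is
\begin{equation}\label{spectral}
-j\ \text{ is not an eigenvalue of $\cL_r$ for }j=0,2,3,4,\dots
\end{equation}
In \cite{MRS} the eigenvalues are $\lambda_{-\ell_0}<\dots<\lambda_{-1}=-1<0<\lambda_0<\cdots$ with $-\lambda_j\notin\mathbb N$ for $j\le-2$, and this implies \eqref{spectral}. With $\Lambda_r=2\alpha+r\pa_r$, we set
\begin{equation}\label{cone}
c_1=1+4\alpha+\frac{\int_0^\infty(\Lambda_r\Phi)^2r^4e^{-r^2/4}dr}{2\int_0^\infty(\Lambda_r\Phi)^2r^2e^{-r^2/4}dr}>0.
\end{equation}

\begin{theorem}[Transversal stability of the self similar blow up]\label{main}
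Let $p>5$ and let $\Phi$ satisfy \eqref{profile}, \eqref{decay}, \eqref{spectral}. Let $n$ be a large even integer and let $b_0>0$ be small enough depending on $n$. There are a smooth positive function $Q_0=\Phi_{b_0}+O(b_0)$, equal to $\Phi_{b_0}$ outside a compact set, and a set $\cM\subset\cC$ of initial data
$$u_0=Q_0+w_0,\qquad\|w_0\|_{L^\infty}\lesssim_nb_0^n,$$
with the following properties.

\smallskip\noindent{\em 1. Blow up}. For $u_0\in\cM$, the solution of \eqref{nlh} blows up at $T=1$, and
\begin{equation}\label{conclusion}
\left\|(T-t)^\alpha u\big(t,\sqrt{T-t}\;\cdot\,\big)-\Phi_{b(t)}\right\|_{L^\infty(\R^4)}\lesssim_nb(t),
\end{equation}
where
\begin{equation}\label{law}
\frac1{\sqrt{b(t)}}=\sqrt{c_1}\,(1+o(1))\sqrt{|\log(T-t)|}\quad\text{as }t\to T.
\end{equation}

\smallskip\noindent{\em 2. Finite codimension and finite energy}. The set $\cM$ is a submanifold of $\cC$ of finite codimension $N$, of class $C^m$ for every integer $1\le m<p$. The set $\cM\cap H^1(\R^4)$ consists of finite energy data and contains elements of $C_c^\infty$. It is a submanifold of $\cC\cap H^1(\R^4)$ with the same codimension and regularity.

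\smallskip\noindent{\em 3. Smoothness}. Let $\cB\subset\cC\cap H^1(\R^4)$ be the space of symmetric $C^1$ functions with finite norm $\sup\,\la x\ra^3(|g|+|\nabla g|)$. Then $\cM$ contains a non empty real analytic submanifold of $\cB$ of codimension $N$.
\end{theorem}

\noindent{\it Comments on the result}

\medskip\noindent{\it 1. Comparison with the original statement}. This is Theorem 1.1 of \cite{MRS}, with a rate in \eqref{conclusion}. We refer to the arXiv version, where the prefactor $(T-t)^{-2\alpha}$ in the theorem is a misprint for $(T-t)^{-\alpha}$.

The data are described there as $\widetilde\Phi_{b_0}+w_0$ with $w_0$ small in $H^2\cap W^{1,q}$, $q$ large. Here $\widetilde\Phi_{b_0}$ is the approximate solution built in that paper, and $Q_0$ plays its role. Since $\nabla\widetilde\Phi_{b_0}\notin L^2$, smallness in $H^2$ and finite energy cannot hold together. We obtain each of the two, along with smallness in $W^{1,q}$, in Remark \ref{sobolev}.

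The integer $N$ is the number of non positive symmetric eigenmodes at $\Phi$. Because we prescribe $T$ and $b_0$, it exceeds by two the number of shooting parameters in the proof of \cite{MRS}; the theorem there asserts finite codimension only. That proof ends with a Lipschitz manifold, for which it refers to \cite{CRS}.

\medskip\noindent{\it 2. The method}. The proof in \cite{MRS} modulates two parameters, closes a bootstrap on a hierarchy of energy estimates with Gaussian, polynomial and flat weights, and applies Brouwer's theorem. We replace all of this by one linear estimate, Proposition \ref{linear}. In self similar variables $(s,Y)$, let $\omega=\min(1,\la Y\ra^2/s)^K$ with $K$ large. We measure the solution by $\omega/s$ and the source by $\omega^2/s$. The extra factor $\omega$ is free, since the nonlinear term is quadratic and the error of the ansatz can be made flat to any order. It leaves so much room in the Gaussian norm that the neutral mode needs no separate treatment. No derivative of the perturbation is propagated and no bound on eigenfunctions is needed. Unlike the energy method of \cite{MRS}, our argument uses the maximum principle.

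\medskip\noindent{\it 3. Sources}. The profile $\Phi_b$, the constant $c_1$ and the idea of a double expansion in $b$ and $bz^2$ are due to \cite{MRS}. Section \ref{secapprox} is a lighter version of that construction, without a scaling parameter. Polynomially weighted sup norms come from \cite{BK,MZ}, and the passage from Gaussian norms to the region $|Y|\lesssim\sqrt s$ goes back to \cite{HV}. Contraction around a high order approximate solution is used in \cite{BW}, and passage to the limit from finite time intervals in \cite{Me}. Linear theories with barriers and finitely many free parameters in the data are a feature of the gluing method \cite{CDM}. Our indefinite quadratic form is the classical cone condition of invariant manifold theory. We use no result of these papers in the proof, only textbook facts on linear equations.

\subsection*{Notations}

We let $Y=(y,z)$ and
$$H_r=-\Delta_y+\tfrac12\Lambda_r,\qquad H=-\Delta_Y+\tfrac12Y\cdot\nabla+\alpha=H_r-\pa_z^2+\tfrac12z\pa_z,$$
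so that $\cL_r=H_r-f'(\Phi)$, and we let $\cL=H-f'(\Phi)$. The spaces $L^2_\rho$ and $H^1_\rho$ carry the weight $e^{-|\cdot|^2/4}$. They consist of radial functions on $\R^3$ in Section \ref{secapprox} and of symmetric functions on $\R^4$ in Section \ref{secfixed}. The norm and scalar product of $L^2_\rho$ are $\|\cdot\|$ and $(\cdot,\cdot)$. As bounded perturbations of the Ornstein--Uhlenbeck operator, $\cL_r$ and $\cL$ are self adjoint and bounded below, with form domain $H^1_\rho$ and compact resolvent. An integration by parts gives
\begin{equation}\label{hardy}
\|\la Y\ra v\|\lesssim\|v\|_{H^1_\rho}.
\end{equation}
We fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\section{The approximate solution}\label{secapprox}

\subsection{The reconnecting profile}

Given $s_0\gg1$, the change of variables
\begin{equation}\label{variables}
u(t,x)=(1-t)^{-\alpha}U(s,Y),\qquad Y=\frac x{\sqrt{1-t}},\qquad s=s_0-\log(1-t)
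\end{equation}
turns \eqref{nlh} into
$$\cE(U):=\pa_sU+HU-f(U)=0,\qquad U(s_0)=u_0.$$
We write $\Phi_b=G(r,bz^2)$ with $G(r,\xi)=(1+\xi)^{-\alpha}\Phi(r/\sqrt{1+\xi})$. By \eqref{profile} and scaling,
\begin{equation}\label{eqG}
\Delta_yG+G^p=\frac{\Lambda_rG}{2(1+\xi)}=-\pa_\xi G,\qquad\text{hence}\qquad(H_r+\xi\pa_\xi)G=G^p.
\end{equation}
Since $|\Lambda_r^k\Phi|\lesssim_k\Phi$ by \eqref{decay}, we have for $\xi\ge0$
\begin{equation}\label{boundG}
G\approx(1+\xi+r^2)^{-\alpha},\qquad|\pa_\xi^kG|\lesssim_k(1+\xi)^{-k}G.
\end{equation}
Let $\sum_jG_j(r)\xi^j$ be the Taylor series of $G$ at $\xi=0$. Expanding \eqref{eqG} gives
\begin{gather}
G_0=\Phi,\qquad G_1=-\tfrac12\Lambda_r\Phi,\qquad G_2=-\tfrac14(2+\Lambda_r)G_1,\label{Gj}\\
(\cL_r+1)G_1=0,\qquad(\cL_r+2)G_2=\tfrac12f''(\Phi)G_1^2.\label{LGj}
\end{gather}
A regular radial solution of $(\cL_r+1)g=0$ is determined by $g(0)$, and $G_1(0)\ne0$. Hence $G_1$ spans the kernel of $\cL_r+1$.

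\subsection{Inversion of the radial operator}

Let $\cA$ be the space of smooth radial functions $g$ on $\R^3$ such that $|g|\lesssim_\epsilon\la r\ra^\epsilon\Phi$ for every $\epsilon>0$. Its elements are bounded, and it contains all the $G_j$.

\begin{lemma}[Inversion in $\cA$]\label{inversion}
Let $j\ge0$ be an integer and $h\in\cA$, with $(h,G_1)=0$ if $j=1$. Then $(\cL_r+j)g=h$ has a solution $g\in\cA$. Moreover $H_rg\in\cA$ and $\pa_rg$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{spectral} and the Fredholm alternative there is a solution $g\in H^1_\rho$, which is smooth by elliptic regularity. Let $w=r^{\epsilon-2\alpha}$. Since $f'(\Phi)=O(r^{-2})$, for $r\ge R$ large we have
$$(\cL_r+j)w=\left(j+\tfrac\epsilon2+O(r^{-2})\right)w\ge\tfrac\epsilon4w,\qquad\alpha+j-f'(\Phi)>0.$$
Choose $C$ such that $|g(R)|\le Cw(R)$ and $|h|\le\frac\epsilon4Cw$ for $r\ge R$. Testing the equation of $\pm g-Cw$ against $(\pm g-Cw)_+\mathbf 1_{r\ge R}\in H^1_\rho$ shows that this function vanishes. Hence $g\in\cA$, and $H_rg\in\cA$ by the equation. Finally,
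$$\pa_r\big(r^2e^{-r^2/4}\pa_rg\big)=r^2e^{-r^2/4}(\alpha g-H_rg)=O(r^2e^{-r^2/4}).$$
The limit of $r^2e^{-r^2/4}\pa_rg$ at infinity is zero because $g$ is bounded. Integrating from infinity gives $\pa_rg=O(1/r)$.
\end{proof}

\subsection{The expansion to high order}

\begin{proposition}[Approximate solution]\label{approx}
Let $n\ge2$ and let $s_0$ be large enough depending on $n$. There is a function $b(s)$ on $[s_0,\infty)$ with
\begin{equation}\label{blaw}
\frac1{b(s_0)}=c_1s_0,\qquad\frac1{b(s)}=c_1s+O(\log s),
\end{equation}
and a smooth positive symmetric function $Q(s,Y)$, equal to $\Phi_{b(s)}$ for $b|Y|^2\ge2$, such that
\begin{gather}
|\cE(Q)|\le\frac{C_n}s\min\left(1,\frac{\la Y\ra^2}s\right)^n,\label{error}\\
|Q-\Phi_{b(s)}|\le\frac{C_n}s,\qquad|Q-\Phi|\le\left(C_0+\frac{C_n}s\right)\frac{\la Y\ra^2}s.\label{close}
\end{gather}
The constants do not depend on $s_0$, and $C_0$ does not depend on $n$.
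\end{proposition}

\begin{proof}
\step1 The recursion. If $b_s=-bB(b)$ and $U=F(r,\xi,b)$ with $\xi=bz^2$, then $\cE(U)=\cR(r,\xi,b)$, where
$$\cR=(H_r+\xi\pa_\xi)F-f(F)-b(4\xi\pa_\xi^2+2\pa_\xi)F-B(b)(b\pa_b+\xi\pa_\xi)F.$$
We take
$$F=G+\sum_{i\ge1,\ j\ge0,\ i+j\le n}V_{ij}(r)b^i\xi^j,\qquad B=\sum_{i=1}^{n-1}c_ib^i,$$
and set $V_{0j}=G_j$. By \eqref{eqG}, $\cR=0$ when $b=0$. For $i\ge1$ and $i+j\le n$, the Taylor coefficient of $b^i\xi^j$ in $\cR$ vanishes if and only if
\begin{equation}\label{recursion}
(\cL_r+j)V_{ij}=(2j+2)(2j+1)V_{i-1,j+1}+\sum_{k=1}^ic_k(i+j-k)V_{i-k,j}+\Gamma_{ij}.
\end{equation}
Here $\Gamma_{ij}$ is the coefficient of $b^i\xi^j$ in $\sum_{m\ge2}\binom pm\Phi^{p-m}(F-\Phi)^m$. It is a linear combination of products $\Phi^{p-m}V_{i_1j_1}\cdots V_{i_mj_m}$ with $m\ge2$, whose indices are different from $(0,0)$ and add up to $(i,j)$. Such a product belongs to $\cA$ if the $V_{i_lj_l}$ do.

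We solve \eqref{recursion} by Lemma \ref{inversion}, in the lexicographic order of $(i,j)$. The right hand side involves only functions $V_{i'j'}$ which are already known, the constants $c_k$ with $k<i$, and the term $jc_iG_j$. This term is absent for $j=0$. For $j=1$ it equals $c_iG_1$, and we choose $c_i$ so that the right hand side is orthogonal to $G_1$. This defines all the $c_i$ and all the $V_{ij}\in\cA$.

\step2 The law of $b$. The first equation is $\cL_rV_{10}=2G_1$, so $V_{10}=-2G_1$. By \eqref{LGj}, the second one is
$$(\cL_r+1)V_{11}=12G_2+c_1G_1+f''(\Phi)G_1V_{10}=12G_2+c_1G_1-4(\cL_r+2)G_2.$$
Taking the scalar product with $G_1$ and using \eqref{Gj},
$$c_1\|G_1\|^2=-8(G_2,G_1)=4\|G_1\|^2+2(\Lambda_rG_1,G_1).$$
An integration by parts gives $(\Lambda_rG_1,G_1)=(2\alpha-\frac32)\|G_1\|^2+\frac14\|rG_1\|^2$, so $c_1$ is the constant \eqref{cone}. Let $b$ solve $b_s=-bB(b)$ with $b(s_0)=1/(c_1s_0)$. Then $(1/b)_s=c_1+O(b)$. For $s_0$ large this gives $\frac1{2c_1s}\le b\le\frac2{c_1s}$, and then \eqref{blaw}.

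\step3 Global bounds. We define
$$Q=\Phi_b+\zeta,\qquad\zeta=\chi(b|Y|^2)(F-G)(r,bz^2,b).$$
The function $\zeta$ is a finite sum of terms $b^iV_{ij}(r)\theta(\sqrt b\,Y)$ with $i\ge1$ and $\theta\in C_c^\infty$. Since $V_{ij}$, $\pa_rV_{ij}$ and $H_rV_{ij}$ are bounded, $\zeta$, $\pa_s\zeta$ and $H\zeta$ are $O(b)$. By \eqref{eqG} and \eqref{boundG},
$$\cE(\Phi_b)=-b(4\xi\pa_\xi^2+2\pa_\xi)G-B(b)\xi\pa_\xi G=O(b).$$
Hence $\cE(Q)=O(b)$ on $\R^4$. On the support of $\zeta$ we have $\Phi_b\gtrsim b^\alpha\gg b$, so $Q>0$. The bounds \eqref{close} follow from $\zeta=O(b)$ and
$$|\Phi_b-\Phi|\le Cbz^2,\qquad|\zeta|\le2b\|G_1\|_{L^\infty}+C_nb^2(1+z^2).$$

\step4 Flatness of the error. It remains to prove \eqref{error} at a point where $b\la Y\ra^2\le1$. There $\cE(Q)=\cR(r,\xi,b)$. Fix $r$ and consider $F$ and $\cR$ as functions of $(\xi',b')\in[0,1]\times[0,b]$. On this rectangle $G\approx\Phi\gtrsim b^\alpha$ and $F-G=O(b)$, so $F\approx\Phi$. By \eqref{eqG}, \eqref{boundG} and Lemma \ref{inversion}, every derivative of $F$ and of $H_rF$ in $(\xi',b')$ is $O(\la r\ra^\epsilon\Phi)$. The derivatives of $F^p$ of order at most $n+1$ are therefore $O(\la r\ra^{(n+1)\epsilon}\Phi^p)$. Taking $\epsilon$ small, we see that those of $\cR$ are bounded, uniformly in $r$.

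By step 1, the Taylor polynomial of $\pa_b\cR$ of degree $n-1$ at the origin is zero. Hence $|\pa_b\cR|\lesssim(b'+\xi')^n$. Integrating from $b'=0$, where $\cR=0$, we get
$$|\cR(r,\xi,b)|\lesssim b(b+\xi)^n\le b\,(b\la Y\ra^2)^n.\qedhere$$
\end{proof}

\section{The fixed point argument}\label{secfixed}

\subsection{Setting of the linear problem}

We consider the operator $\cP=\pa_s+H-V$, where $V(s,Y)$ is continuous and symmetric and satisfies, for $s\ge s_0$,
\begin{equation}\label{potential}
0\le V\le M,\qquad|V-f'(\Phi)|\le M\frac{\la Y\ra^2}s,\qquad V\le\frac\alpha2\ \text{ if }\la Y\ra^2\ge Ms.
\end{equation}
Recall that $f'$ is locally Lipschitz and that $\Phi_b\lesssim(b\la Y\ra^2)^{-\alpha}$. Hence we can fix $M\ge1$, {\em depending only on $p$ and $\Phi$}, such that \eqref{close} implies \eqref{potential} for $V=f'(Q)$ as soon as $s_0$ is large compared to $C_n$.

We next choose a large integer $K$ depending on $M$, and finally $s_0$ large depending on $K$. Implicit constants may depend on $K$ but not on $s_0$. For $k=1,2$, let $X_k$ be the Banach space of continuous symmetric functions on $[s_0,\infty)\times\R^4$ with finite norm
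$$\|v\|_{X_k}=\sup\frac{s|v|}{\omega^k},\qquad\omega=\min\left(1,\frac{\la Y\ra^2}s\right)^K.$$
Since $\omega\le s^{-K}\la Y\ra^{2K}$,
\begin{equation}\label{embedding}
\|v(s)\|\lesssim s^{-kK-1}\|v\|_{X_k}.
\end{equation}

Let $\Pi$ be the spectral projector of $\cL$ on $(-\infty,0]$, and let $N<\infty$ be its rank. We write
$$v_-=\Pi v,\qquad v_+=v-\Pi v,\qquad I(v)=\|v_+\|^2-\|v_-\|^2.$$
Approximating a basis of the range of $\Pi$, we find a space $E$ of symmetric $C_c^\infty$ functions, of dimension $N$, on which $I(e)\le-\frac12\|e\|^2$. In particular $\Pi$ is injective on $E$, so $\cC=(\cC\cap\ker\Pi)\oplus E$. Also
\begin{equation}\label{Idata}
I(g+e)\le\|g\|^2+2\|g\|\|e\|-\tfrac12\|e\|^2\le5\|g\|^2-\tfrac14\|e\|^2\qquad(g\in L^2_\rho,\ e\in E).
\end{equation}

\begin{proposition}[Inversion of the linearized flow]\label{linear}
Assume \eqref{potential}, $K\ge K(M)$ and $s_0\ge s_0(K)$. For all $g\in\cC$ and $h\in X_2$, there is a unique $e\in E$ such that the solution of
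\begin{equation}\label{cauchy}
\cP v=h,\qquad v(s_0)=g+e
\end{equation}
belongs to $X_1$. The map $(g,h)\mapsto(v,e)$ is linear, and for a constant $A=A(K)$,
\begin{equation}\label{linearbound}
\|v\|_{X_1}+s_0^{2K}\|e\|_{L^\infty}\le A\left(s_0^{2K}\|g\|_{L^\infty}+\|h\|_{X_2}\right).
\end{equation}
\end{proposition}

The solution of \eqref{cauchy} is the one given by Duhamel's formula. On bounded time intervals it is bounded and continuous, and it belongs to $C_sL^2_\rho\cap L^2_sH^1_\rho$. Linearity will follow from uniqueness. In the proof, which occupies the next two subsections, we assume that $s_0^{2K}\|g\|_{L^\infty}+\|h\|_{X_2}\le1$.

\subsection{Inner bound with Gaussian weight}

\begin{lemma}[Choice of the data]\label{inner}
There is $e\in E$ such that the solution of \eqref{cauchy} satisfies
\begin{equation}\label{innerbound}
\|e\|_{L^\infty}\lesssim s_0^{-2K},\qquad\int_{s_0}^\infty s^{3K-1}\|v(s)\|^2ds\lesssim1.
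\end{equation}
There is at most one $e\in E$ for which $v\in X_1$.
\end{lemma}

\begin{proof}
\step1 Monotonicity. Let $W=V-f'(\Phi)$, so that $\pa_sv+\cL v=Wv+h$. Then
$$\frac12\frac d{ds}I(v)=-(\cL v_+,v_+)+(\cL v_-,v_-)+(Wv_+,v_+)-(Wv_-,v_-)+(h,v_+-v_-).$$
We have $(\cL v_-,v_-)\le0$. Since the spectrum is discrete and $f'(\Phi)$ is bounded, $(\cL v_+,v_+)\ge c\|v_+\|_{H^1_\rho}^2$ for some $c>0$. By \eqref{potential}, \eqref{hardy} and the finite rank of $\Pi$,
$$2|(Wv_+,v_+)|+2|(Wv_-,v_-)|\le\frac{CM}s\left(\|v_+\|_{H^1_\rho}^2+\|v_-\|^2\right),$$
where $c$ and $C$ depend only on $p$ and $\Phi$. Also $2\|h\|\|v\|\le s\|h\|^2+s^{-1}\|v\|^2$. Hence for $\kappa>0$,
\begin{multline*}
\frac d{ds}I(v)+\frac\kappa sI(v)+\frac1s\|v\|^2\\
\le\left(\frac{CM+2+\kappa}s-2c\right)\|v_+\|_{H^1_\rho}^2+\frac{CM+2-\kappa}s\|v_-\|^2+s\|h\|^2.
\end{multline*}
For $2K\ge CM+2$ and $s_0$ large, we obtain
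\begin{equation}\label{monotone}
\frac d{ds}\big(s^\kappa I(v)\big)+s^{\kappa-1}\|v\|^2\le s^{\kappa+1}\|h\|^2\qquad\text{for }\kappa\in\{2K,3K\}.
\end{equation}

\step2 Existence. Let $S>s_0$ and suppose that $\Pi v(S)=0$, so that $I(v(S))\ge0$. We integrate \eqref{monotone} with $\kappa=3K$ and use \eqref{Idata}, then \eqref{embedding}:
\begin{equation}\label{finite}
\frac{s_0^{3K}}4\|e\|^2+\int_{s_0}^Ss^{3K-1}\|v\|^2ds\le5s_0^{3K}\|g\|^2+\int_{s_0}^Ss^{3K+1}\|h\|^2ds\lesssim s_0^{-K}.
\end{equation}
For $g=h=0$, the first inequality forces $e=0$. Thus the affine map $e\mapsto\Pi v(S)$, between two spaces of dimension $N$, has an injective linear part. It therefore vanishes at some $e_S\in E$. By \eqref{finite}, $e_S$ converges to some $e\in E$ along a sequence $S\to\infty$. The corresponding solutions converge on bounded time intervals, and \eqref{finite} gives \eqref{innerbound}.

\step3 Uniqueness. Let $g=h=0$ and $v\in X_1$. The function $s^{2K}I(v(s))$ is non increasing by \eqref{monotone}, and it tends to zero by \eqref{embedding}. Hence $I(e)\ge0$, and $e=0$.
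\end{proof}

\subsection{Outer bounds by barriers}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $e$ and $v$ be given by Lemma \ref{inner}. We must show that $|v|\lesssim\omega/s$. We know that $|v(s_0)|\lesssim s_0^{-2K}$ and $|h|\le\omega^2/s$. Since $v$ is bounded on bounded time intervals, we may use the maximum principle on unbounded domains.

\step1 Compact sets. Let $R=R(K)$ be the radius chosen in step 2, and let $J=[\max(s_0,s-1),s]$. The coefficients of $\cP$ are bounded on the ball $B_{2R}$, uniformly in time. The local boundedness estimate for linear parabolic equations \cite[Chapter III, \S8]{LSU} gives
$$\|v(s)\|_{L^\infty(B_R)}\lesssim\|v\|_{L^2(J\times B_{2R})}+\|h\|_{L^\infty(J\times B_{2R})}+\mathbf 1_{s\le s_0+1}\|v(s_0)\|_{L^\infty}.$$
(For $s\le s_0+1$, subtract the solution with data $v(s_0)$ and no source, and extend the difference by zero to earlier times.) The first term is $O(s^{(1-3K)/2})$ by \eqref{innerbound}, and the other two are $O(s^{-2K})$. For $K\ge3$, we get
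\begin{equation}\label{compact}
|v(s,Y)|\lesssim s^{-K-1}\qquad\text{for }|Y|\le R.
\end{equation}

\step2 First barrier. Let $w=s^{-K-1}\la Y\ra^{2K}$. The drift term of $\cP$ dominates the potential:
$$\frac{\cP w}w\ge K-M-\frac{K+1}s-\frac{C_K}{\la Y\ra^2}\ge1\qquad\text{for }|Y|\ge R,$$
provided $K\ge M+3$, $s_0\ge K+1$ and $R^2\ge C_K$. Moreover $|h|\le w$ and $|v(s_0)|\lesssim w(s_0)$. By \eqref{compact} and the maximum principle in $\{|Y|>R\}$, we have $|v|\lesssim w$ everywhere.

\step3 Second barrier. By step 2, $|v|\lesssim1/s$ for $\la Y\ra^2\le Ms$. In the remaining region, \eqref{potential} gives
$$\cP\left(\frac1s\right)=\frac1s\left(\alpha-V-\frac1s\right)\ge\frac\alpha{4s}\gtrsim|h|,$$
and the maximum principle yields $|v|\lesssim1/s$ there too. Hence $|v|\lesssim\min(w,1/s)=\omega/s$.
\end{proof}

\subsection{Conclusion}\label{secconclusion}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
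Let $n=2K$ and $s_0=1/(c_1b_0)$. Let $Q$ be given by Proposition \ref{approx}, and set $Q_0=Q(s_0)$ and $V=f'(Q)$. We denote by $\cS(g,h)$ the solution $v$ of Proposition \ref{linear}.

\step1 Contraction. The function $U=Q+v$ solves $\cE(U)=0$ if and only if
$$\cP v=\cN(v)-\cE(Q),\qquad\cN(v)=f(Q+v)-f(Q)-f'(Q)v.$$
By \eqref{error}, $\|\cE(Q)\|_{X_2}\le C_n$. Let $\varrho=A(C_n+3)$. If $s_0\ge\varrho$ and $v,v'$ lie in the closed ball of radius $\varrho$ of $X_1$, then $|\cN(v)-\cN(v')|\lesssim(|v|+|v'|)|v-v'|$, and so
$$\|\cN(v)-\cN(v')\|_{X_2}\lesssim\frac\varrho{s_0}\|v-v'\|_{X_1}.$$
Let $\cU=\{g\in\cC:\ \Pi g=0,\ \|g\|_{L^\infty}<s_0^{-n}\}$. For $s_0$ large and $g\in\cU$, it follows from \eqref{linearbound} that
\begin{equation}\label{fixed}
v\mapsto\cS\big(g,\cN(v)-\cE(Q)\big)
\end{equation}
is a $\frac12$-contraction which sends this ball into its interior. Let $v_g$ be the fixed point. Then $v_g(s_0)=g+e(g)$, with $e(g)\in E$ and $\|e(g)\|_{L^\infty}\lesssim s_0^{-n}$. We define
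$$\cM=\{Q_0+g+e(g):\ g\in\cU\}.$$

\step2 Blow up. For $u_0=Q_0+g+e(g)$, the solution of \eqref{nlh} on $[0,1)$ is given by \eqref{variables} with $U=Q+v_g$. By \eqref{close}, $\|U(s)-\Phi_{b(s)}\|_{L^\infty}\lesssim1/s\lesssim b(s)$, which is \eqref{conclusion}. The law \eqref{law} follows from \eqref{blaw}. Finally $(1-t)^\alpha u(t,0)\to\Phi(0)>0$, so $u$ blows up at $T=1$.

\step3 The manifold. Let $2\le m<p$, so that $f\in C^m(\R)$. The embedding $X_1\subset L^\infty$ and the product $X_1\times X_1\to X_2$ are continuous. Hence $\cN:X_1\to X_2$ is of class $C^m$, with derivatives $f^{(k)}(Q+v)v_1\cdots v_k$ for $2\le k\le m$. By the implicit function theorem, $v_g$ and $e(g)$ are $C^m$ functions of $g$.

On the open subset $\cO=Q_0+\cU+E$ of $\cC$, set
$$\Theta(Q_0+g+e)=e-e(g)\in E.$$
Then $\cM=\Theta^{-1}(0)$, and $\Theta(u_0+e)=\Theta(u_0)+e$ for all $e\in E$. Let $u_*\in\cM$, and let $Z$ be any Banach space which contains $E$ and is continuously embedded in $\cC$. The restriction of $\Theta$ to $\cO\cap(u_*+Z)$ is a submersion, so
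\begin{equation}\label{slice}
\cM\cap(u_*+Z)\ \text{ is a $C^m$ submanifold of $u_*+Z$ of codimension $N$.}
\end{equation}

Since $Q_0$ vanishes at infinity, $u_L=\chi(|Y|^2/L)Q_0$ tends to $Q_0$ in $\cC$ as $L\to\infty$. For $L$ large, $u_L\in\cO$ and $u_*=u_L-\Theta(u_L)$ belongs to $\cM\cap C_c^\infty$. We conclude by applying \eqref{slice} with $Z=\cC$ and with $Z=\cC\cap H^1(\R^4)\subset L^{p+1}(\R^4)$.
\end{proof}

\begin{remark}[Smallness in Sobolev norms]\label{sobolev}
Let $q>2(p-1)$, and recall that all norms on $E$ are equivalent. Take $u_*=Q_0+e(0)$ and $Z=\cC\cap H^2\cap W^{1,q}$ in \eqref{slice}. Near $u_*$, this manifold consists of data with $\|w_0\|_{H^2}+\|w_0\|_{W^{1,q}}\lesssim b_0^n$.

Next, $Q_0\in W^{1,q}$ by \eqref{decay}, so $u_L-\Theta(u_L)\to Q_0+e(0)$ in $W^{1,q}$. Take $u_*=u_L-\Theta(u_L)$ with $L$ large and $Z=\cC\cap H^1\cap W^{1,q}$. Near $u_*$, the manifold \eqref{slice} consists of finite energy data with $\|w_0\|_{W^{1,q}}\lesssim b_0^n$. The same holds for the analytic manifold constructed below.
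\end{remark}

\appendix

\section{Analyticity of the manifold}

The restriction $m<p$ comes from the singularity of $f$ at zero. To prove part 3 of Theorem \ref{main}, we perturb a positive solution by functions which it dominates.

\step1 A positive solution. Let now $u_L=\chi(|Y|^2/L)Q_0+L^{-1}\la Y\ra^{-3}$. For $L$ large, $u_*=u_L-\Theta(u_L)$ belongs to $\cM\cap\cB$. The correction $\Theta(u_L)=O(s_0^{-n})$ is supported in a fixed ball, on which $Q_0\gtrsim1$. Hence $u_*\gtrsim\la Y\ra^{-3}$, where constants may from now on depend on $L$ and $s_0$. The corresponding solution $U_*$ of $\cE(U_*)=0$ is positive by the maximum principle. Since $|U_*-Q|\le\varrho\omega/s$, it satisfies \eqref{close} with $C_n+\varrho$ in place of $C_n$. For $s_0$ large, Proposition \ref{linear} therefore applies to $\cP_*=\pa_s+H-f'(U_*)$. We call $\cS_*$ the solution operator.

\step2 A third barrier. Let $X_1^*\subset X_1$ and $X_2^*\subset X_2$ be the Banach spaces with norms
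$$\|v\|_{X_1}+\|v/U_*\|_{L^\infty}\qquad\text{and}\qquad\|h\|_{X_2}+\|h/U_*^p\|_{L^\infty}.$$
We claim that $\cS_*:\cB\times X_2^*\to X_1^*$ is bounded. Let $v=\cS_*(g,h)$ with $g$ and $h$ of norm at most one. Then $|v(s_0)|\lesssim\la Y\ra^{-3}\lesssim u_*$. For $\la Y\ra^2\le Ms$, \eqref{boundG} and \eqref{close} give $U_*\gtrsim s^{-\alpha}$, so $|v|\lesssim1/s\lesssim U_*$. In the remaining region $pU_*^{p-1}\le\frac\alpha2$, so $w=U_*-pU_*^p$ lies between $\frac12U_*$ and $U_*$. The equation of $U_*$ gives
$$\cP_*U_*=-(p-1)U_*^p,\qquad\cP_*(U_*^p)=-U_*^p-p(p-1)U_*^{p-2}|\nabla U_*|^2.$$
Hence $\cP_*w\ge U_*^p\ge|h|$. The maximum principle yields $|v|\lesssim U_*$, and the claim is proved.

\step3 The implicit function theorem. The series
$$\cN_*(v)=f(U_*+v)-f(U_*)-f'(U_*)v=U_*^{p-2}v^2\sum_{k\ge2}\binom pk\left(\frac v{U_*}\right)^{k-2}$$
defines an analytic map from the open unit ball of $X_1^*$ to $X_2^*$, which vanishes to second order at $0$. For small $g\in\cB\cap\ker\Pi$, the equation $v=\cS_*(g,\cN_*(v))$ thus has a small solution $v\in X_1^*$ which is analytic in $g$. Its initial value is $g+e_*(g)$ with $e_*(g)\in E$. The graph $\{u_*+g+e_*(g)\}$ is a real analytic submanifold of $\cB$ of codimension $N$.

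Finally, $\cE(U_*+v)=0$. For small $g$, the function $U_*+v-Q$ lies in the ball of radius $\varrho$ of $X_1$, and its initial value lies in $\cU+E$. By the uniqueness in Proposition \ref{linear}, it is a fixed point of one of the maps \eqref{fixed}. Hence the graph is contained in $\cM$, which completes the proof of Theorem \ref{main}.\qed

\end{document}
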